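\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.2cm,top=2.3cm,right=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\CH}{C_{\mathrm{H}}}
\newcommand{\CP}{C_{\mathrm{PI}}}
\newcommand{\Lip}{\operatorname{Lip}}
\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\vint{\Xint-}

\title[Self-improvement of the pointwise Hardy inequality]{A short proof of the self-improvement\\ of the pointwise Hardy inequality}
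\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a pointwise $p$-Hardy inequality improves to a smaller exponent, with an explicit bound for the gain. The assumed inequality is applied only to a truncated logarithm of the distance to the complement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a proper open subset of a metric space $X$ with a doubling measure, and write $\delta(x)=d(x,X\setminus\Omega)$. The \emph{pointwise $p$-Hardy inequality}
\[
|u(x)|\le \CH\,\delta(x)\,\M_{p,\kappa\delta(x)}g(x)\,,\qquad x\in\Omega\,,
\]
bounds a Lipschitz function $u$ that vanishes outside $\Omega$ by a restricted maximal function of its upper gradient $g$; the definitions are in Section~\ref{s.notation}. Eriksson-Bique and V\"ah\"akangas \cite[Theorem 5.1]{EV} proved that this inequality implies the same one with some exponent $q\in(p',p)$, provided that $X$ supports a $p'$-Poincar\'e inequality with $1\le p'<p$. The purpose of this note is to give a simpler proof of their theorem; see Theorem~\ref{t.main}. The proof also yields a somewhat larger range of exponents $q$, as explained in Remark~\ref{r.quantitative}.

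Pointwise Hardy inequalities go back to Haj{\l}asz \cite{H} and Kinnunen--Martio \cite{KM}. By a theorem of Korte, Lehrb\"ack and Tuominen \cite{KLT}, they are equivalent to uniform fatness of the complement. Self-improvement of fatness was established with potential theory by Lewis \cite{Lew}, Mikkonen \cite{Mi} and Bj\"orn--MacManus--Shanmugalingam \cite{BMS}. Later proofs \cite{LTV,CV} pass through local integral Hardy inequalities and the Lipschitz truncation method of Koskela--Zhong \cite{KoZ}. Korte and Shanmugalingam \cite{KS} found an elementary argument for the case $p=Q$ in Ahlfors $Q$-regular spaces.

The work closest to ours is the direct proof in \cite{EV}, which builds on \cite{E} and was extended to weights in \cite{ELV}. There the Hardy and Poincar\'e inequalities are first reformulated in terms of curves. A curve that mostly avoids a level set of the maximal function is then modified on its remaining parts, and the resulting recursive estimate is closed by absorption.

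We use the $p$-Hardy inequality only to select points. Let $G$ be the $q$-maximal function of $g$, suitably localized, so that the goal is $|u|\le C\delta G$. Testing with a truncation of $\log\delta$ shows that near each $x\in\Omega$ there is a point at which both $\delta$ and $\delta G$ are at most half as large as at $x$. Repeating this step produces a sequence that approaches the complement. By the Poincar\'e inequality, the increments of $u$ along the sequence are dominated by a geometric series, and its sum is the desired bound. No characterization by curves, semicontinuous approximation, Lipschitz extension or absorption is needed.

Section~\ref{s.notation} contains the definitions and two standard estimates, with proofs. The selection step is carried out in Section~\ref{s.key}, and the series is summed in Section~\ref{s.main}. Several ingredients come from earlier work. Spreading a test function over many levels to gain a small factor is an idea of Keith--Zhong \cite{KeZ}; in \cite{E,EV} it is combined with the weak type estimate that we also use. Logarithmic test functions are classical, and one built from the distance to a point appears in \cite{KS}. Our iteration may be compared with the treatment of the final gap of a curve in \cite{EV} and with the Cantor construction in \cite[Lemma 5.1]{Leh}.

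\section{Notation and auxiliary results}\label{s.notation}

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel measure on $X$. We assume that there is $D>1$ such that
\[
0<\mu(2B)\le D\mu(B)<\infty
\]
for every open ball $B=B(x,r)$, where $tB=B(x,tr)$. The space is not required to be proper or quasiconvex, as it is in \cite{EV}. The mean value of $u$ over $B$ is denoted by $u_B=\vint_B u\,d\mu$.

For an open set $\emptyset\ne\Omega\subsetneq X$ we put $\delta(x)=d(x,X\setminus\Omega)$. This function is $1$-Lipschitz, and it is positive exactly on $\Omega$. The class $\Lip_0(\Omega)$ consists of the Lipschitz functions on $X$ that are zero outside $\Omega$. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve $\gamma$ with endpoints $x$ and $y$.

For bounded Borel functions $f,g\ge0$, $1\le p<\infty$ and $r>0$, we use the noncentered maximal functions
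\[
Mf(x)=\sup_{B\ni x}\vint_B f\,d\mu\,,\qquad
\M_{p,r}g(x)=\sup_{\substack{B(z,t)\ni x\\ 0<t<r}}\biggl(\vint_{B(z,t)}g^p\,d\mu\biggr)^{1/p}\,.
\]
The next two definitions agree with those in \cite{EV}.

\begin{definition}
An open set $\emptyset\ne\Omega\subsetneq X$ satisfies a pointwise $p$-Hardy inequality, with constants $\CH>0$ and $\kappa\ge1$, if
\begin{equation}\label{e.hardy}
|u(x)|\le\CH\,\delta(x)\,\M_{p,\kappa\delta(x)}g(x)
\end{equation}
for all $x\in\Omega$, all $u\in\Lip_0(\Omega)$ and all bounded upper gradients $g$ of $u$.
\end{definition}

\begin{definition}
The space $X$ supports a $q$-Poincar\'e inequality, with constants $\CP>0$ and $\lambda\ge1$, if
\begin{equation}\label{e.poincare}
\vint_B|u-u_B|\,d\mu\le\CP\,r\biggl(\vint_{\lambda B}g^q\,d\mu\biggr)^{1/q}
\end{equation}
for all balls $B=B(x,r)$, all Lipschitz functions $u$ on $X$ and all bounded upper gradients $g$ of $u$.
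\end{definition}

The first lemma is the local weak type estimate behind the Coifman--Rochberg theorem \cite{CR}. Versions for restricted maximal functions are given in \cite{E,EV}, with the same covering argument.

\begin{lemma}\label{l.weak}
Let $f\ge0$ be a bounded Borel function, let $B$ be a ball and let $x\in B$. Then, for every $t>0$,
\[
\mu(\{y\in B: Mf(y)>t\})\le D^5\,\frac{Mf(x)}{t}\,\mu(B)\,.
\]
\end{lemma}

\begin{proof}
We may assume that $t>D^2Mf(x)$, since otherwise the right-hand side is at least $\mu(B)$. The set in question is covered by the balls $B'$ that meet $B$ and satisfy $f_{B'}>t$. Each such $B'$ has a smaller radius than $B$, for otherwise $x\in3B'$ and $f_{B'}\le D^2f_{3B'}\le D^2Mf(x)<t$. Hence $B'\subset3B$. By the $5r$-covering lemma \cite[Lemma 1.7]{BB}, there are countably many disjoint balls $B_i$ in this family such that the balls $5B_i$ cover the set. Its measure is therefore at most
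\[
D^3\sum_i\mu(B_i)\le\frac{D^3}{t}\int_{3B}f\,d\mu\le D^5\,\frac{Mf(x)}{t}\,\mu(B)\,.\qedhere
\]
\end{proof}

The second lemma is the usual pointwise form of the Poincar\'e inequality; see \cite[Theorem 3.2]{HK}.

\begin{lemma}\label{l.two}
Assume that $X$ supports the $q$-Poincar\'e inequality \eqref{e.poincare}. Let $u$ be a Lipschitz function with a bounded upper gradient $g$. If $d(x,y)<r$, then
\[
|u(x)-u(y)|\le6D^2\CP\,r\,\bigl(\M_{q,3\lambda r}g(x)+\M_{q,3\lambda r}g(y)\bigr)\,.
\]
\end{lemma}

\begin{proof}
Write $m=\M_{q,3\lambda r}g$. Let $z\in X$, $0<s\le2r$ and $B_j=B(z,2^{-j}s)$. By the continuity of $u$, doubling and \eqref{e.poincare},
\[
|u(z)-u_{B(z,s)}|\le\sum_{j=0}^\infty|u_{B_{j+1}}-u_{B_j}|
\le D\sum_{j=0}^\infty\vint_{B_j}|u-u_{B_j}|\,d\mu\le2D\CP\,s\,m(z)\,.
\]
We apply this to $B(x,2r)$ and to $B(y,r)$. Since $B(y,r)\subset B(x,2r)\subset B(y,3r)$, we also have
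\[
|u_{B(y,r)}-u_{B(x,2r)}|\le D^2\vint_{B(x,2r)}|u-u_{B(x,2r)}|\,d\mu\le2D^2\CP\,r\,m(x)\,.
\]
Adding the three estimates proves the claim.
\end{proof}

\section{Key theorem: a step towards the complement}\label{s.key}

The following theorem contains our only use of the $p$-Hardy inequality. It does not require a Poincar\'e inequality.

\begin{theorem}\label{t.key}
Let $1\le q<p<\infty$, and let $\emptyset\ne\Omega\subsetneq X$ be an open set satisfying the pointwise $p$-Hardy inequality \eqref{e.hardy}. Assume that $L=p/(p-q)$ satisfies
\begin{equation}\label{e.L}
L^{p-1}>(2e\CH)^pD^5\,.
\end{equation}
Let $f\ge0$ be a bounded Borel function with $\int_Xf\,d\mu>0$, and put $G=(Mf)^{1/q}$. Then for each $x\in\Omega$ there is $y\in\Omega\cap B(x,2\kappa\delta(x))$ such that
\begin{equation}\label{e.step}
\delta(y)\le\tfrac12\delta(x)\,,\qquad
\delta(y)G(y)\le\tfrac12\delta(x)G(x)\,,\qquad
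G(y)\le e^LG(x)\,.
\end{equation}
\end{theorem}

\begin{proof}
Note that $0<G<\infty$ everywhere. Fix $x\in\Omega$ and set
\[
b=\tfrac12\delta(x)\,,\qquad a=e^{-L}b\,,\qquad S=\{y\in X: a\le\delta(y)\le b\}\subset\Omega\,.
\]
Any $y\in S$ with $\delta(y)G(y)\le bG(x)$ satisfies all three inequalities in \eqref{e.step}, the last one because $b/\delta(y)\le e^L$. Suppose, for a contradiction, that $B(x,2\kappa\delta(x))$ contains no such point. This means that
\begin{equation}\label{e.contrary}
\frac{b}{\delta(y)}<\frac{G(y)}{G(x)}\qquad\text{for all }y\in S\cap B(x,2\kappa\delta(x))\,.
\end{equation}

Define
\[
v=\log\frac{\min\{\max\{\delta,a\},b\}}{a}\,,\qquad
h=\begin{cases}1/\delta&\text{in }S\,,\\ 0&\text{in }X\setminus S\,.\end{cases}
\]
Then $v\in\Lip_0(\Omega)$, $v(x)=L$ and $0\le bh\le e^L$. If $\gamma$ is a curve parametrized by arc length, then $\delta\circ\gamma$ is $1$-Lipschitz. Consequently $v\circ\gamma$ is Lipschitz, and $|(v\circ\gamma)'|\le h\circ\gamma$ wherever the derivative exists. Thus $h$ is a bounded upper gradient of $v$.

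Let $B\ni x$ be a ball of radius less than $\kappa\delta(x)$, so that $B\subset B(x,2\kappa\delta(x))$. By \eqref{e.contrary} and Lemma~\ref{l.weak}, for every $t>0$,
\[
\mu(\{y\in B: bh(y)>t\})\le\mu(\{y\in B: Mf(y)>t^qMf(x)\})\le D^5t^{-q}\mu(B)\,.
\]
Since $bh\le e^L$, integration of the distribution function gives
\[
\vint_B(bh)^p\,d\mu\le pD^5\int_0^{e^L}t^{p-q-1}\,dt=D^5\,\frac{p}{p-q}\,e^{L(p-q)}=e^pD^5L\,.
\]
We take the supremum over $B$ and apply \eqref{e.hardy} to $v$ and $h$. As $\delta(x)=2b$, the result is
\[
L=v(x)\le2\CH\,\M_{p,\kappa\delta(x)}(bh)(x)\le2e\CH\,(D^5L)^{1/p}\,.
\]
This contradicts \eqref{e.L}.
\end{proof}

\section{Main result}\label{s.main}

Iterating Theorem~\ref{t.key} gives the self-improvement.

\begin{theorem}\label{t.main}
Let $1\le p'<p<\infty$, and assume that $X$ supports a $p'$-Poincar\'e inequality. Let $\emptyset\ne\Omega\subsetneq X$ be an open set satisfying the pointwise $p$-Hardy inequality \eqref{e.hardy}. Then $\Omega$ satisfies a pointwise $q$-Hardy inequality for every $q\in[p',p)$ such that
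\begin{equation}\label{e.range}
p-q<\frac{p}{(2e\CH)^{\frac{p}{p-1}}D^{\frac{5}{p-1}}}\,.
\end{equation}
In particular, it does so for some $q\in(p',p)$.
\end{theorem}

\begin{proof}
Fix such a $q$ and put $L=p/(p-q)$; then \eqref{e.range} is the same as \eqref{e.L}. By H\"older's inequality, $X$ supports the $q$-Poincar\'e inequality \eqref{e.poincare}, with the constants $\CP$ and $\lambda$ of the assumed $p'$-Poincar\'e inequality.

Let $x_0\in\Omega$, let $u\in\Lip_0(\Omega)$ and let $g$ be a bounded upper gradient of $u$. We may assume that $g>0$, by replacing $g$ with $g+\varepsilon$ and letting $\varepsilon\to0$ at the end. Set
\[
R=16\lambda\kappa\delta(x_0)\,,\qquad B_0=B(x_0,R)\,,\qquad
f=g^q\mathbf{1}_{B_0}\,,\qquad G=(Mf)^{1/q}\,.
\]
A ball $B\ni x_0$ of radius at least $2R$ satisfies $B_0\subset2B$, and hence $f_B\le D\vint_{B_0}g^q\,d\mu$. For smaller balls we use $f\le g^q$. It follows that
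\begin{equation}\label{e.start}
G(x_0)\le D\,\M_{q,2R}g(x_0)\,.
\end{equation}

Choose $x_1,x_2,\ldots\in\Omega$ recursively, letting $x_{n+1}$ be the point that Theorem~\ref{t.key} associates with $x_n$. Writing $r_n=2\kappa\delta(x_n)$, we have for all $n\ge0$
\[
d(x_n,x_{n+1})<r_n\le2^{-n}r_0\,,\qquad
\delta(x_n)G(x_n)\le2^{-n}\delta(x_0)G(x_0)\,,\qquad
G(x_{n+1})\le e^LG(x_n)\,.
\]
The whole sequence lies in $B(x_0,2r_0)$. A ball of radius less than $3\lambda r_0$ that contains one of its points is thus contained in $B(x_0,8\lambda r_0)=B_0$, where $g^q=f$. Therefore $\M_{q,3\lambda r_n}g(x_j)\le G(x_j)$ for all $n$ and $j$, and Lemma~\ref{l.two} yields
\begin{align*}
|u(x_n)-u(x_{n+1})|&\le12\kappa D^2\CP\,\delta(x_n)\bigl(G(x_n)+G(x_{n+1})\bigr)\\
&\le24\kappa D^2\CP\,e^L\,2^{-n}\delta(x_0)G(x_0)\,.
\end{align*}
Since $u\in\Lip_0(\Omega)$ and $\delta(x_n)\to0$, we have $u(x_n)\to0$. Summing over $n$ and using \eqref{e.start}, we obtain
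\[
|u(x_0)|\le48\kappa D^3\CP\,e^L\,\delta(x_0)\,\M_{q,32\lambda\kappa\delta(x_0)}g(x_0)\,.
\]
This is a pointwise $q$-Hardy inequality.
\end{proof}

\begin{remark}\label{r.quantitative}
The quantitative form of the theorem in \cite[Remark 5.2]{EV} covers the exponents with
\[
\max\{1,p/2\}\le p'<q<p\qquad\text{and}\qquad
p-q<\frac{p}{\bigl\lceil(32\CH)^{\frac{p}{p-1}}D^{\frac{5}{p-1}}+1\bigr\rceil}\,.
\]
All of these satisfy \eqref{e.range}, because $2e<32$. Like that bound, condition \eqref{e.range} involves neither $\kappa$ nor the constants in the Poincar\'e inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BMS} J.~Bj\"orn, P.~MacManus and N.~Shanmugalingam, Fat sets and pointwise boundary estimates for $p$-harmonic functions in metric spaces, \emph{J. Anal. Math.} 85 (2001), 339--369.

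\bibitem{CV} J.~Canto and A.~V. V\"ah\"akangas, The Haj{\l}asz capacity density condition is self-improving, arXiv:2108.09077.

\bibitem{CR} R.~R. Coifman and R.~Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.

\bibitem{E} S.~Eriksson-Bique, Alternative proof of Keith--Zhong self-improvement and connectivity, \emph{Ann. Acad. Sci. Fenn. Math.} 44 (2019), 407--425.

\bibitem{ELV} S.~Eriksson-Bique, J.~Lehrb\"ack and A.~V. V\"ah\"akangas, Self-improvement of weighted pointwise inequalities on open sets, arXiv:2002.11520.

\bibitem{EV} S.~Eriksson-Bique and A.~V. V\"ah\"akangas, Self-improvement of pointwise Hardy inequality, \emph{Trans. Amer. Math. Soc.} 372 (2019), 2235--2250. Numbering as in arXiv:1810.07614.

\bibitem{H} P.~Haj{\l}asz, Pointwise Hardy inequalities, \emph{Proc. Amer. Math. Soc.} 127 (1999), 417--423.

\bibitem{HK} P.~Haj{\l}asz and P.~Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no.~688.

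\bibitem{KeZ} S.~Keith and X.~Zhong, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math. (2)} 167 (2008), 575--599.

\bibitem{KM} J.~Kinnunen and O.~Martio, Hardy's inequalities for Sobolev functions, \emph{Math. Res. Lett.} 4 (1997), 489--500.

\bibitem{KLT} R.~Korte, J.~Lehrb\"ack and H.~Tuominen, The equivalence between pointwise Hardy inequalities and uniform fatness, \emph{Math. Ann.} 351 (2011), 711--731.

\bibitem{KS} R.~Korte and N.~Shanmugalingam, Equivalence and self-improvement of $p$-fatness and Hardy's inequality, and association with uniform perfectness, \emph{Math. Z.} 264 (2010), 99--110.

\bibitem{KoZ} P.~Koskela and X.~Zhong, Hardy's inequality and the boundary size, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1151--1158.

\bibitem{Leh} J.~Lehrb\"ack, Hardy inequalities and Assouad dimensions, \emph{J. Anal. Math.} 131 (2017), 367--398. Numbering as in arXiv:1402.6134.

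\bibitem{LTV} J.~Lehrb\"ack, H.~Tuominen and A.~V. V\"ah\"akangas, Self-improvement of uniform fatness revisited, \emph{Math. Ann.} 368 (2017), 1439--1464.

\bibitem{Lew} J.~L. Lewis, Uniformly fat sets, \emph{Trans. Amer. Math. Soc.} 308 (1988), 177--196.

\bibitem{Mi} P.~Mikkonen, On the Wolff potential and quasilinear elliptic equations involving measures, \emph{Ann. Acad. Sci. Fenn. Math. Diss.} 104 (1996).

\end{thebibliography}

\end{document}
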